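\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts,amsmath,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cc}{\mathcal C}
\newcommand{\lop}{\mathcal L}
\newcommand{\hh}{\mathcal H}
\newcommand{\tph}{\mathcal{TH}_{\eta,f}}
\newcommand{\vir}{\mathcal V_{\eta,f}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\chull}{\operatorname{Conv}}

\begin{document}

\title{Phase tropical hypersurfaces of arbitrary subdivisions}
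\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a smooth complex hypersurface in $(\C^*)^n$ is homeomorphic to its phase tropical limit, and we classify the phase tropical hypersurfaces which are topological manifolds.
\end{abstract}
\maketitle

\section{Introduction}
Let $H_f\subset(\C^*)^n$ be the zero set of a Laurent polynomial
$$f=\sum_{a\in A}c_az^a$$
whose Newton polytope $Q$ has dimension $n\ge2$. Any function $\eta:A\to\R$ gives a subdivision of $Q$ and a dual tropical hypersurface. Placing over each tropical face the coamoeba of the corresponding truncation of $f$, one obtains the phase tropical hypersurface $\tph$. Kerr and Zharkov \cite{KZ}, confirming a conjecture of Viro \cite{Viro}, proved that $\tph$ is homeomorphic to $H_f$ if $f$ is non-degenerate and the subdivision is a triangulation.

We settle the question for every $\eta$. Our main result (cf.\ Theorem~\ref{thm:main}) is that for $n\ge3$ the two spaces are homeomorphic \emph{if and only if} every cell is a simplex carrying no monomials besides its vertices. For $n=2$ exactly one more kind of cell is allowed: a parallelogram whose four coefficients have negative cross-ratio. The same condition is necessary and sufficient for Viro's hypersurface over the complex tropical hyperfield to be a manifold. It also remains the right condition when $H_f$ is replaced by the nearby fiber in a degeneration of arbitrary smooth hypersurfaces (cf.\ Theorem~\ref{thm:family}). Nothing is assumed about the truncations, and the homeomorphism is not asked to respect any structure.

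Along the way we find all pairs $(f,\eta)$ for which $\tph$ is a manifold (cf.\ Theorem~\ref{thm:manifold}). There are more of these, and the additional ones come from stable polynomials.

Most of the work is local and is done in Section~\ref{sec:local}. The manifold condition forces the coamoeba to be polyhedral and imposes an Euler relation among the coamoebas of the faces. In dimension two we combine this with a reality argument. In higher dimensions the relation, after passing to dual cones, rules out every polytope except the simplex. Section~\ref{sec:global} contains the global statements.

The earlier results in this direction concern triangulations. Kim and Nisse \cite{KN} obtained a homeomorphism for smooth tropicalizations independently of \cite{KZ}. For the pair-of-pants it was upgraded to an isotopy by Caputo \cite{Caputo} for $n=2$ and by Zharkov \cite{Zh} in general, following Ruddat and Zharkov \cite{RZ}. We use the theorem of \cite{KZ} for triangulations and do not reprove it. For curves we use Johansson's index \cite{Jo}, which Forsg{\aa}rd \cite{Fo} applied to the related problem of retracting a coamoeba onto a dimer model. The rigidity which appears for $n\ge3$ is similar in spirit to the non-existence of torically maximal hypersurfaces \cite{BMRS}, although the hypotheses and proofs are different.

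\section{Local models}\label{sec:local}
The goal of this section is Theorem~\ref{thm:local}, which lists the polynomials that can occur at a vertex of a phase tropical manifold.

\subsection{Notations}
Let $N\cong\Z^n$ and $M$ be dual lattices and let $N_\T=N_\R/2\pi N$. We write points of $N_{\C^*}=N_\R\times N_\T$ as $z=e^{x+i\theta}$, with $x=\Log z$ and $\theta=\Arg z$. A subset of $N_\T$ will often be identified with its preimage in $N_\R$. By $\chi$ we mean the Euler characteristic with compact supports. The volume $\Vol$ is normalized so that the standard simplex $\Delta$ has volume one, and $|E|$ is the lattice length of a segment $E$.

Let $f=\sum_{a\in A}c_az^a$, with all $c_a\ne0$, have Newton polytope $Q\subset M_\R$. For a non-empty face $F$ of $Q$ we denote by $f_F$ the truncation of $f$ to $F$, by $M_F\subseteq M_\R$ the linear space parallel to $F$, and by $\sigma_F\subseteq M_F^\perp$ the relatively open outer normal cone. The {\bf phases} of $f$ at $\theta$ are $\theta_a=\arg c_a+a(\theta)\in\R/2\pi\Z$. The {\bf coamoeba} and the {\bf lopsided coamoeba} (cf.\ \cite{FJ}) are the closed sets
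$$\cc_f=\overline{\Arg(H_f)},\qquad \lop_f=\bigl\{\theta: 0\in\chull\{e^{i\theta_a}:a\in A\}\bigr\}.$$
Thus $\theta\notin\lop_f$ means that the phases lie in an open half-circle. For faces $F\subseteq G$ we have
\begin{equation}\label{eq:monotone}
\cc_{f_F}\subseteq\cc_{f_G}\subseteq\lop_{f_G}.
\end{equation}
The first inclusion follows from Hurwitz's theorem, since for $y\in\sigma_F$ suitable constant multiples of $f_G(e^{\tau y}z)$ converge to $f_F(z)$ as $\tau\to\infty$.

\subsection{Stable polynomials and their coamoebas}
We first recall the index of a plane curve. Let $g$ be a Laurent polynomial in two variables and let $\nu\in N$ be primitive. The truncation of $g$ to the face on which $\nu$ is maximal is a monomial times a polynomial in $z^e$, where $e$ generates $M\cap\nu^\perp$. Each root $r\in\C^*$ of this polynomial gives a circle $\{e(\theta)=\arg r\}$ in $N_\T$, which we orient by $\nu$. Let $S_g$ be the sum of these circles over all $\nu$ and all roots, counted with multiplicity.

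\begin{lemma}[cf.\ \cite{Jo}]\label{lemma:index}
There is an integer function $\iota_g$, locally constant off these circles and zero outside $\cc_g$, whose boundary as a $2$-chain is $S_g$.
\end{lemma}
\begin{proof}
By additivity we may take $g$ irreducible. Let $\hat H_g$ be the normalization of $H_g$ with a boundary circle added at each puncture. In a local parameter $s$ at a puncture we have $z=z_0s^{-k\nu}(1+O(s))$ with $\nu$ primitive and $k>0$. Hence $\Arg$ extends continuously to $\hat H_g$, and the boundary circle covers one of the oriented circles above $k$ times. The numbers $k$ belonging to a given root add up to its multiplicity. Take $\iota_g$ to be the local degree of $\Arg:\hat H_g\to N_\T$.
\end{proof}

By {\bf monomial coordinates} we mean functions $w_i=k_iz^{b_i}$, where $k_i\in\C^*$ and $b_1,\dots,b_n\in M$ are linearly independent. They define a finite covering $w:N_{\C^*}\to(\C^*)^n$.

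\begin{definition}\label{def:stable}
Let $n\ge2$ and $d\ge1$. We call $f$ {\bf stable of degree $d$} if $f=z^mP(w)$ in some monomial coordinates, where $P$ is of one of the following types.
\begin{enumerate}
\item[(S)] $P$ has Newton polytope $d\Delta$, and $P(w)\ne0$ whenever the arguments of $1,w_1,\dots,w_n$ lie in an open half-circle.
\item[(H)] $n=2$, $P$ has Newton polygon $[0,d]^2$, and $P(w)\ne0$ whenever $\operatorname{Im}w_1\cdot\operatorname{Im}w_2>0$. The truncations of $P$ to the two edges through the origin have only negative roots, and those to the other two edges have only positive roots.
\end{enumerate}
The {\bf core} of $f$ is $h=1+w_1+\dots+w_n$ in case (S), and $h=1+w_1+w_2-w_1w_2$ in case (H). A stable polynomial of degree one is called {\bf elementary}.
\end{definition}

The non-vanishing condition in (S) is the half-plane property \cite{COSW} for the homogenization of $P$. Explicitly, $f$ is elementary if and only if either $A$ is the vertex set of an $n$-simplex, or $n=2$ and $A$ is the vertex set of a parallelogram with
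\begin{equation}\label{eq:harnack}
a_1+a_3=a_2+a_4,\qquad \frac{c_{a_1}c_{a_3}}{c_{a_2}c_{a_4}}\in\R_{<0}.
\end{equation}
Indeed, for $d=1$ the conditions on roots in (H) amount to \eqref{eq:harnack}. After rescaling $w$ the curve is then $w_2=(1+w_1)/(\lambda w_1-1)$ with $\lambda>0$, and this M\"obius map exchanges the upper and lower half-planes. It is the simple Harnack curve \cite{Mi} of the unit square, so we call \eqref{eq:harnack} a {\bf Harnack parallelogram}.

The Newton polytope of a stable $f$ is a translate of $d$ times that of its core, and we use the same labels for their faces.

\begin{lemma}\label{lemma:stable}
Let $f$ be stable of degree $d$ with core $h$. Then $\cc_{f_F}=\cc_{h_F}=\lop_{h_F}$ for every face $F$. For an edge $E$ of $Q$ the set $\cc_{f_E}$ consists of $|E|/d$ cosets of a subtorus of codimension one, and
$$\chi(\cc_f)=(-1)^{n-1}\Vol(Q)/d^n.$$
\end{lemma}
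\begin{proof}
All these sets are pulled back by $w$, so let $z=w$ and $f=P$. As $h$ is itself stable, for the first claim it is enough to show that $\cc_{P_F}=\lop_{h_F}$.

In case (S) we have $\cc_P\subseteq\lop_h$ by definition. A point outside $\lop_{h_F}$ can be moved along $M_F^\perp$ to a point outside $\lop_h$, so \eqref{eq:monotone} gives $\cc_{P_F}\subseteq\lop_{h_F}$. For an edge this is an equality, because $\lop_{h_E}$ is a single coset. For $n=2$ the set $\lop_h$ consists of two triangles. The index $\iota_P$ vanishes outside them and jumps by $\pm d$ across each side, so both lie in $\cc_P$. This gives equality for all $2$-faces. For larger faces it follows from \eqref{eq:monotone}, since by Carath\'eodory's theorem $\lop_{h_F}$ is the union of the sets $\lop_{h_{F'}}$ over the $2$-faces $F'\subseteq F$.

In case (H) equality for edges is part of the definition. Let $K$ be the union of the two closed squares $\sin\theta_1\sin\theta_2\le0$. Then $\cc_P\subseteq K$, and the index gives $\cc_P=K$ as before. In particular $K=\cc_h\subseteq\lop_h$. If $\theta_1,\theta_2\in(0,\pi)$, then the phases $0,\theta_1,\theta_2,\theta_1+\theta_2-\pi$ differ pairwise by less than $\pi$. Together with the conjugate case this shows that $\lop_h=K$.

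Finally, the complement of $\lop_h$ is the open cell $\{|\theta_i|<\pi,\ |\theta_i-\theta_j|<\pi\}$ in case (S), and a pair of open squares in case (H). This gives the Euler characteristic.
\end{proof}

We note two more facts about a core $h$ with $n=2$. The coamoeba $\cc_h$ fills $1/4$ of the torus in case (S) and $1/2$ of it in case (H). In the coordinates $w$ the index $\iota_h$ is $+1$ on one of the two polygons of $\cc_h$ and $-1$ on the other, because complex conjugation exchanges them, preserves the orientation of $N_\T$ and reverses that of $H_h$.

\subsection{Phase data and an Euler relation}
From now on $\dim Q=n$. The next definition lets us treat both kinds of coamoebas at once.

\begin{definition}
A {\bf phase datum} for $f$ is a family of closed semialgebraic sets $D_F\subseteq N_\T$, indexed by the non-empty faces of $Q$, such that $D_F$ is invariant under $M_F^\perp$, is empty if $F$ is a vertex, and satisfies $\cc_{f_F}\subseteq D_F\subseteq D_G$ for $F\subseteq G$. It is {\bf regular} if
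$$X=\bigcup_F\sigma_F\times D_F\subset N_\R\times N_\T$$
has the local homology of $\R^{2n-2}$ at each of its points.
\end{definition}

Let $F$ be a face of dimension $k\ge1$. Up to a monomial, $f_F$ is a polynomial on the quotient torus with character lattice $M\cap M_F$. The sets $D_{F'}$ with $F'\subseteq F$ descend to a phase datum for it, with total space $X^F$. Along $\sigma_F\times N_\T$ the space $X$ is locally the product of $\R^{2(n-k)}$ with $X^F$, and $X^F$ is invariant under scaling of its first factor. Hence regularity passes to faces.

We fix a regular phase datum for the rest of the section. The case $k=1$ shows that for an edge $E$ the set $D_E$ is a non-empty finite union of cosets of a subtorus of codimension one. The union of all $D_E$ is the {\bf shell}. It is a periodic hyperplane arrangement in $N_\R$ with bounded chambers. We put $U_F=N_\R\setminus D_F$ and drop the subscript when $F=Q$.

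\begin{lemma}\label{lemma:polyhedral}
Each $U_F$ is a union of open chambers of the arrangement $\bigcup_{E\subseteq F}D_E$. If $n\ge3$, then $D$ is the union of the sets $D_G$ over the facets $G$.
\end{lemma}
\begin{proof}
By induction we may assume that $n\ge2$ and that the first claim holds for proper faces. Suppose that $\theta\in D$ lies in no $D_F$ with $F\ne Q$. Then $X$ coincides with $\{0\}\times D$ near $(0,\theta)$, so $H_{2n-2}(D,D\setminus\theta)\ne0$. Since $D$ is a semialgebraic subset of an $n$-manifold, this forces $n=2$ and $\theta\in\operatorname{int}D$. The second claim follows.

It also follows that a point $\theta\in\partial D$ lies in some $D_F$ with $F\neq Q$. As $D_F\subseteq D$, it lies in $\partial D_F$, hence on the shell. The shell is contained in $D$, so the first claim holds for $Q$.
\end{proof}

Let $m_F(\theta)$ be the number of chambers of $U_F$ whose closure contains $\theta\in N_\R$. For a vertex $F$ this number is $1$.

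\begin{lemma}\label{lemma:euler}
$\displaystyle \one_U=\sum_F(-1)^{\dim F}m_F$.
\end{lemma}
\begin{proof}
Let $B$ be a small open ball around $\theta$ and let $Y=X\cap(N_\R\times B)$. If $\theta\in U$, then $Y$ is empty. Otherwise $Y$ is an open cone over a polyhedron with the homology of $S^{2n-3}$. Thus $\chi(Y)=1-\one_U(\theta)$. On the other hand, $U_F\cap B$ is a disjoint union of $m_F(\theta)$ open convex sets, so
$$\chi(Y)=\sum_F(-1)^{n-\dim F}(-1)^n\bigl(1-m_F(\theta)\bigr)=1-\sum_F(-1)^{\dim F}m_F(\theta).\qedhere$$
\end{proof}

The following consequence is the source of rigidity in higher dimensions.

\begin{lemma}\label{lemma:line}
Let $n\geq 2$, let $G$ be a facet of $Q$, and let $\theta$ lie on a minimal face (a line) of the closure of a chamber $R_0$ of $U_G$. Then $\theta\in\overline U$.
\end{lemma}
\begin{proof}
Suppose not. Then $\one_U$ and $m_Q$ vanish near $\theta$, and Lemma~\ref{lemma:euler} gives
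$$\sum_{F\ne Q}(-1)^{\dim F}\sum_R\one_{K_R}=0.$$
Here $R$ runs over the chambers of $U_F$ with $\theta\in\overline R$, and $K_R$ is the closed tangent cone of $\overline R$ at $\theta$. Any linear relation among indicator functions of closed convex cones also holds for the dual cones \cite[IV.1]{Ba}. Therefore
$$\sum_{F\ne Q}(-1)^{\dim F}\sum_R\one_{K_R^\vee}=0.$$
For a chamber $R$ of $U_F$ we have $K_R^\vee\subseteq M_F$, and by hypothesis $K_{R_0}^\vee$ spans $M_G$. Evaluate the relation at a generic point of $K_{R_0}^\vee$. Only faces with $M_F=M_G$ contribute. They all contribute with the sign $(-1)^{n-1}$, and the term of $R_0$ is non-zero. This is a contradiction.
\end{proof}

\subsection{Curves}
If $g$ divides $f$, we write $g_F$ for the truncation of $g$ in the direction $\sigma_F$. It divides $f_F$.

\begin{proposition}\label{prop:curves}
Let $n=2$. Then $f$ is stable, and $D_F=\cc_{f_F}=\cc_{g_F}$ for every face $F$ and every irreducible factor $g$ of $f$.
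\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:polyhedral} the space $X$ is a polyhedron, so it is a surface and its links are circles. Call a chamber of the shell black if it lies in $D$, and white otherwise. A crossing is a point lying on at least two lines of the shell. Every line contains one.

\emph{Step 1: the links.} Let $\theta$ be a crossing. The link of $(0,\theta)$ has one arc for each black sector at $\theta$. It also has one arc joining the two rays of $\ell$ for each pair $(E,\ell)$, where $\ell\subseteq D_E$ is a line through $\theta$. If a line belonged to two edges, its two arcs would form a circle properly contained in the link. So each line belongs to exactly one edge. Every ray is an end of exactly two arcs, so the colors alternate across every line. Since the link is connected, any two lines through $\theta$ are joined by a chain of lines in which consecutive ones bound a common black sector.

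\emph{Step 2: multiplicities.} Let $g$ be an irreducible factor of $f$. For a circle $\ell\subseteq D_E$ let $\mu(\ell)\geq 0$ be the number of roots of $g_E$ which give $\ell$, so that $S_g=\sum\mu(\ell)\ell$. The index $\iota_g$ vanishes on white chambers. Hence $|\iota_g(R)|=\mu(\ell)$ whenever $\ell$ contains a side of the black chamber $R$. By Step 1 the function $\mu$ takes the same value on any two crossing lines, so it is constant. It is positive because $g$ is not a monomial. Thus $\cc_{g_E}=D_E$ and $\cc_g=D$, which proves the second assertion. Summing over the factors, we see that every circle of every $D_E$ accounts for the same number $d$ of roots of $f_E$.

\emph{Step 3: reality.} Let $\theta$ be a crossing and $\ell$ a line through it. By Step 2 some boundary circle of $\hat H_g$ covers $\ell$. Take a point of this circle over $\theta$ and a small half-disc neighborhood $W$ of it. Then $\Arg(W)$ lies in $D\cap B$, for a small ball $B$ around $\theta$, and meets both rays of $\ell$. These rays lie in different components of $(D\cap B)\setminus\theta$, since the colors alternate and each sector has angle less than $\pi$. So the fiber of $\Arg$ over $\theta$ disconnects $W$ and must be infinite. Only finitely many of its points are on $\partial \hat H_g$. Hence $H_g$ contains infinitely many fixed points of the involution
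\begin{equation}\label{eq:conj}
\kappa_\theta(z)=e^{2i\theta}\bar z.
\end{equation}
Being irreducible, $H_g$ is invariant under $\kappa_\theta$.

In particular $D=\cc_g$ is symmetric about $\theta$. A black sector, the opposite sector and the arcs of their two bounding lines then form a circle in the link. So exactly two lines pass through $\theta$.

\emph{Step 4: the polygon.} Let $\Lambda\subset N_\T$ be generated by the elements $2(\theta-\theta')$, where $\theta,\theta'$ are crossings. By Step 3 it preserves each $H_g$. Thus it permutes the crossings and is finite, and $f$ is a monomial times a polynomial on $N_{\C^*}/\Lambda$. We pass to this quotient, where Steps 1--3 still apply. After a translation, all crossings are among the four $2$-torsion points of $N_\T$.

Let $\ell_1,\dots,\ell_r$ be the circles of the shell. Let $e_j$ be the primitive counter-clockwise vector of the edge to which $\ell_j$ belongs. By Step 2 each edge vector of $Q$ is $d$ times the sum of its vectors $e_j$, so $\sum e_j=0$. A circle contains at most two $2$-torsion points. It contains a positive even number of crossings, as its black side switches at each of them. So it contains exactly two. Therefore $r$ equals the number of crossings, $3\le r\le4$, and
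$$\sum_k|\det(e_j,e_k)|=2\quad\text{for all }j.$$
If $r=3$, all the determinants with $j\ne k$ are $\pm1$. If $r=4$, each $e_j$ is parallel to another one, and the vectors are $\pm e,\pm e'$ with $\det(e,e')=\pm1$. In a suitable basis $Q$ is thus a translate of $d\Delta$ or $[0,d]^2$, with one circle for each edge.

Translate by a $2$-torsion point so that the circles of the two edges through the origin are $\theta_1=\pi$ and $\theta_2=\pi$. The remaining circles contain $2$-torsion points but avoid $(\pi,\pi)$. So they are $\theta_1-\theta_2=\pi$ for the triangle, and $\theta_1=0$, $\theta_2=0$ for the square. Hence $S_f=dS_h$, where $h$ is the corresponding core, and $\iota_f-d\iota_h$ is constant. There are only two alternating colorings of the shell. Since $\iota_h$ takes different values on the two polygons of $\cc_h$, these polygons cannot both be white. We conclude that $D=\cc_h$, and $f$ satisfies (S) or (H).
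\end{proof}

\subsection{Higher dimensions}
We now prove the main result of the section.

\begin{theorem}\label{thm:local}
Let $n\ge2$ and let $(D_F)$ be a regular phase datum for $f$. Then $f$ is stable and $D_F=\cc_{f_F}$ for all faces $F$.
\end{theorem}

The proof is by induction, starting from Proposition~\ref{prop:curves}. Let $n\ge3$ and assume the theorem in lower dimensions. For each facet $G$ the polynomial $f_G$ is then stable of some degree $d_G$ on its own torus. By Lemma~\ref{lemma:stable} the set $D_E$ has $|E|/d_G$ components for each edge $E\subset G$. Adjacent facets share an edge, so all $d_G$ are equal to one number $d$. After multiplying $f$ by a monomial we have $Q=dQ'$ for a lattice polytope $Q'$. We label the sets $D_F$ by the faces of $Q'$ as well.

For an oriented edge $ab$ of $Q'$ there is a unique $\omega_{ab}\in\R/2\pi\Z$ with
$$D_{ab}=\{\theta:\omega_{ab}+(a-b)(\theta)=\pi\}.$$
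It is the difference of the arguments of two coefficients in the core of any facet containing $ab$. Thus $\omega$ is a cocycle on the simply connected sphere $\partial Q'$, and $\omega_{ab}=\omega_a-\omega_b$ for some $\omega_a$. In the rest of this section the phases are $\theta_a=\omega_a+a(\theta)$, where $a$ is a vertex of $Q'$. For a proper face $F$ we then have
\begin{equation}\label{eq:faces}
\theta\in U_F\iff\text{the phases of $F$ lie in an open half-circle.}
\end{equation}
All facets are simplices, except that for $n=3$ there may be parallelograms $a_1a_2a_3a_4$. These satisfy
\begin{equation}\label{eq:parallelogram}
\theta_{a_1}+\theta_{a_3}=\theta_{a_2}+\theta_{a_4}+\pi.
\end{equation}

We say that $\theta$ {\bf splits} a simplex if the phases of its vertices take exactly two values, and these differ by $\pi$. By affine independence, every division of the vertices into two non-empty sets is realized by some $\theta$.

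\begin{lemma}\label{lemma:split}
Let $\theta$ split a simplex facet $G$ of $Q'$. Let $v,v'$ be vertices outside $G$, each of which spans a triangular face of $Q'$ with some edge of $G$ split by $\theta$. Then $\theta_v=\theta_{v'}$ and $v-v'\in M_G$.
\end{lemma}
\begin{proof}
Lift the phases of $G$ to real affine functions whose values at $\theta$ are $\phi$ and $\phi+\pi$. The inequalities $|\theta_a-\theta_b|<\pi$ for $a,b\in G$ define a chamber of $U_G$. The split edges span $M_G$, so $\theta$ lies on a minimal face of its closure. By Lemma~\ref{lemma:line} there are points $\theta^{(j)}\in U$ converging to $\theta$.

By \eqref{eq:faces} the phases of $G$ at $\theta^{(j)}$ lie in a closed arc $J_j$ of length less than $\pi$. Passing to a subsequence, we may assume that $J_j$ converges to a half-circle $J$ with ends $\phi$ and $\phi+\pi$. Let $abv$ be a face with $ab$ a split edge of $G$. Its phases at $\theta^{(j)}$ also lie in an arc $J_j'$ of length less than $\pi$. Both $J_j$ and $J_j'$ contain the shorter arc between the phases of $a$ and $b$, whose length tends to $\pi$. Hence $J_j'\to J$ and $\theta_v\in J$. In the same way $\theta_{v'}\in J$.

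This argument applies at every point $\theta+s\nu$, where $\nu$ is an inner normal of $G$. With $p=(v-a)(\nu)>0$ and $p'=(v'-a)(\nu)>0$ it gives
$$\sin(\theta_v-\phi+ps)\,\sin(\theta_{v'}-\phi+p's)\ge0\quad\text{for all }s\in\R.$$
The two factors must have the same zeros and the same signs. Thus $p=p'$ and $\theta_v=\theta_{v'}$.
\end{proof}

\begin{lemma}\label{lemma:simplex}
$Q'$ is a simplex.
\end{lemma}
\begin{proof}
Let $n=3$, and let $Q'$ have $p_3$ triangles and $p_4$ parallelograms as facets. Off the shell $m_F=\one_{U_F}$, so Lemma~\ref{lemma:euler} and Euler's formula give
$$\sum_G\one_{D_G}=2-2\cdot\one_U,$$
the sum being over the facets. The open set $U$ is non-empty by Lemma~\ref{lemma:line}. Averaging over $N_\T$ we get $p_3/4+p_4/2<2$. Also $p_3$ is even. If $Q'$ is not a tetrahedron, then $p_3+p_4\ge5$, so $(p_3,p_4)$ is $(4,1)$ or $(6,0)$. In both cases there are five vertices.

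In the first case $Q'$ is a pyramid with base $a_1a_2a_3a_4$ and apex $b$. Split the facet $ba_1a_2$ so that $\theta_{a_1}=\theta_{a_2}=\theta_b+\pi$. Lemma~\ref{lemma:split}, applied to the faces $ba_2a_3$ and $ba_1a_4$, gives $\theta_{a_3}=\theta_{a_4}$. This contradicts \eqref{eq:parallelogram}.

In the second case $Q'$ is a bipyramid with equator $a_1a_2a_3$ and apexes $b_1,b_2$. There is a relation $\sum\alpha_ia_i=\sum\beta_jb_j$ with positive coefficients and $\sum\alpha_i=\sum\beta_j$. Split the facet $G=b_1a_1a_2$ so that $a_1$ is alone. Lemma~\ref{lemma:split}, applied to $b_1a_1a_3$ and $a_1a_2b_2$, gives $a_3-b_2\in M_G$, whence $\alpha_3=\beta_2$. The same argument shows that $\alpha_i=\beta_j$ for all $i,j$. This contradicts $\sum\alpha_i=\sum\beta_j$.

Now let $n\ge4$, so that $Q'$ is simplicial. Let $S$ be a face of dimension $n-3\ge1$. Its link is a polygon with vertices $v_0,v_1,\dots$ in cyclic order, and each $v_i$ spans a triangular face with every edge of $S$. Suppose that the polygon has at least four vertices. Fix a vertex $a$ of $S$. The vectors $v_i-a$ span the extreme rays of a pointed cone in the $3$-dimensional space $M_\R/M_S$, so
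$$\sum_{i=0}^3(-1)^i\lambda_i(v_i-a)\in M_S\quad\text{for some }\lambda_i>0.$$
Apply Lemma~\ref{lemma:split} to the facets $Sv_0v_1$, $Sv_1v_2$ and $Sv_2v_3$, with splittings which also split $S$. We get $\lambda_2=\lambda_3$, $\lambda_0=\lambda_3$ and $\lambda_0=\lambda_1$. Hence $v_0-v_1+v_2-v_3\in M_S$.

Choose $\theta^0$ which splits $S$. The function $\theta_{v_0}-\theta_{v_1}+\theta_{v_2}-\theta_{v_3}$ is constant on $\theta^0+M_S^\perp$. This affine space contains a point where $\theta_{v_1}=\theta_{v_2}=\theta_a$, and a point where $\theta_{v_1}=\theta_{v_2}+\pi=\theta_a$. At both of them Lemma~\ref{lemma:split} gives $\theta_{v_0}=\theta_{v_3}$. So the constant is both $0$ and $\pi$, which is absurd.

Thus the link of every $S$ is a triangle. It follows that all the neighbors of a given facet $G$ have the same vertex $v$ outside $G$. Every facet of the simplex $\chull(G\cup\{v\})$ is then a facet of $Q'$, and $Q'$ is this simplex.
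\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may take the vertices of $Q'$ to be $0,b_1,\dots,b_n$, with $\omega_0=0$. Put $w_j=e^{i\omega_{b_j}}z^{b_j}$ and $h=1+\sum w_j$. By Lemma~\ref{lemma:polyhedral} we have $D=\bigcup_G\cc_{f_G}\subseteq\cc_f$, so $D=\cc_f$. By \eqref{eq:faces} and Carath\'eodory's theorem the same union equals $\lop_h$. It remains to show that $f$ is a polynomial in $w$. For this it is enough that, for each irreducible factor $g$ of $f$, the hypersurface $H_g$ is invariant under the deck group $\Lambda\subset N_\T$ of $w$.

The Newton polytope of $g$ is a Minkowski summand of the simplex $Q$, hence is homothetic to it. So $g_F$ is not a monomial for any $2$-face $F$, and Proposition~\ref{prop:curves} shows that $\cc_{g_E}=D_E$ for every edge $E$.

Let $\theta$ split $Q'$, and write $\theta_a=\phi+\pi\epsilon_a$ with $\epsilon_a\in\{0,1\}$. Define $u\in N_\R$ by $(a-b)(u)=\epsilon_a-\epsilon_b$. Then
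\begin{equation}\label{eq:twosided}
\theta+su\notin D\quad\text{for }0<|s|<\pi.
\end{equation}
Take a split edge $E$. As $\theta\in\cc_{g_E}$, there is $x_0$ such that $\zeta\mapsto g_E(e^{x_0+i\theta+\zeta u})$ has an isolated zero at $\zeta=0$. Let $y\in\sigma_E$ and let $\tau$ be large. By Hurwitz's theorem, for all $x$ near $x_0+\tau y$ the function $\zeta\mapsto g(e^{x+i\theta+\zeta u})$ has a zero with $|\zeta|<1$. By \eqref{eq:twosided} this zero is real. So $H_g$ meets the real orthant $e^{N_\R+i\theta}$ in a semialgebraic set of dimension $n-1$, which is Zariski dense in $H_g$. Therefore $H_g$ is invariant under the involution $\kappa_\theta$ of \eqref{eq:conj}.

Given $\lambda\in\Lambda$, choose $\lambda'\in N_\T$ with $2\lambda'=\lambda$. Then $b_j(\lambda')\in\{0,\pi\}$ for all $j$. The points which split $Q'$ are those with $\Arg w\in\{0,\pi\}^n\setminus\{0\}$. Since $2^n>2$, there is a $\theta$ such that both $\theta$ and $\theta+\lambda'$ split $Q'$. The composition $\kappa_{\theta+\lambda'}\kappa_\theta$ is the translation by $\lambda$, and it preserves $H_g$.
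\end{proof}

\section{Hypersurfaces in $(\C^*)^n$ and arbitrary subdivisions}\label{sec:global}

\subsection{Phase tropical manifolds}
Let $f$ have support $A$ and Newton polytope $Q$ of dimension $n\ge2$, and let $\eta:A\to\R$ be any function. For $x\in N_\R$ consider the set of $a\in A$ at which $a(x)-\eta(a)$ is maximal. Denote the sets arising in this way by $A_\gamma$. Their convex hulls $Q_\gamma$ are the {\bf cells} of a subdivision of $Q$. Let $\hh_\gamma\subset N_\R$ be the relatively open polyhedron of those $x$ which give $A_\gamma$, and let $f_\gamma=\sum_{a\in A_\gamma}c_az^a$. The {\bf phase tropical hypersurface} and the {\bf Viro hypersurface} are
$$\tph=\bigcup_\gamma\hh_\gamma\times\cc_{f_\gamma}\ \subseteq\ \vir=\bigcup_\gamma\hh_\gamma\times\lop_{f_\gamma}.$$
The second is the zero set, over the complex tropical hyperfield \cite{Viro}, of the polynomial with coefficients $e^{-\eta(a)}c_a/|c_a|$. Note that $A_\gamma$ may contain points which are not vertices of $Q_\gamma$. The convention which keeps only the vertices is a special case, obtained by raising $\eta$ at the other points.

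Below, a {\bf manifold} is a topological manifold of dimension $2n-2$ without boundary.

\begin{theorem}\label{thm:manifold}
For arbitrary $f$ and $\eta$, the space $\tph$ is a manifold if and only if there is an integer $d\geq 1$ such that $f_\gamma$ is stable of degree $d$ for every maximal cell. In this case
\begin{equation}\label{eq:chi}
\chi(\tph)=(-1)^{n-1}\Vol(Q)/d^n.
\end{equation}
\end{theorem}

Recall that $f$ is {\bf non-degenerate} if, for each face $F$ of $Q$ including $Q$ itself, $f_F$ has no critical point on its zero set in $N_{\C^*}$. As in \cite{KZ}, we compactify a subset of $N_\R\times N_\T$ by taking its closure in $Q\times N_\T$, where $N_\R$ is identified with the interior of $Q$ by the moment map $x\mapsto\sum e^{a(x)}a/\sum e^{a(x)}$.

\begin{theorem}\label{thm:main}
Let $f$ be non-degenerate and let $\eta$ be arbitrary. The following are equivalent.
\begin{enumerate}
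\item[(a)] $H_f$ is homeomorphic to $\tph$.
\item[(b)] There is a homeomorphism between their compactifications which takes $H_f$ onto $\tph$.
\item[(c)] $\vir$ is a manifold.
\item[(d)] For every maximal cell, $f_\gamma$ is elementary. That is, either $A_\gamma$ is the vertex set of a simplex, or $n=2$ and $f_\gamma$ is a Harnack parallelogram \eqref{eq:harnack}.
\end{enumerate}
\end{theorem}

\begin{example}
Let $\eta=0$. For $f=1+z_1+z_2+cz_1z_2$ with $c\ne0,1$ the curve $H_f$ is a sphere with four holes. The space $\tph$ is homeomorphic to it for $c\in\R_{<0}$, and is not a surface for any other $c$.

In any dimension, put $z_0=1$ and $f=(\sum_{j=0}^nz_j)^2-\frac12\sum_{j=0}^nz_j^2$. This quadratic form is Lorentzian and is positive on the positive orthant, so it does not vanish when all $\operatorname{Im}z_j>0$. By homogeneity $f$ is stable of degree $2$. It is also non-degenerate. Thus $\tph$ is a pair-of-pants, while $|\chi(H_f)|=2^n$. In particular, one cannot replace $\vir$ by $\tph$ in (c).
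\end{example}

\begin{remark}
For $n=1$ both spaces in (a) are finite. They have the same number of points exactly when the roots of each $f_\gamma$, listed with multiplicity, have distinct arguments.
\end{remark}

\subsection{Proofs of Theorems~\ref{thm:manifold} and~\ref{thm:main}}
We use two known results. The first is \cite[Theorem~21]{KZ}: statement (b) holds if $f$ is non-degenerate and every $A_\gamma$ is affinely independent. The second is that the non-degenerate hypersurfaces with Newton polytope $Q$ are connected, mutually diffeomorphic, and have Euler characteristic $(-1)^{n-1}\Vol(Q)$, see \cite{Kh} and \cite[Section~3.3]{KZ}.

For a polynomial $g$ we write $X_g=\bigcup_F\sigma_F\times\cc_{g_F}$. Near the fiber over a vertex $\hh_\gamma$ the space $\tph$ agrees with a translate of $X_{f_\gamma}$. Since every cell is a face of a maximal one, each point of $\tph$ has a neighborhood homeomorphic to an open subset of $X_{f_\gamma}$ for some maximal cell.

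\begin{lemma}\label{lemma:surface}
Let $n=2$ and let $h$ be a core. Then $X_h$ is a surface. It has an orientation which on each half-cylinder $\sigma_E\times\ell$ is given by the outer normal $\nu$ of $E$ in both factors.
\end{lemma}
\begin{proof}
The space $X_h$ is obtained from the triangles or parallelograms of $\cc_h$ by attaching one half-cylinder along each circle of the shell. Each segment of the shell borders one polygon and one half-cylinder. At a crossing the link is a circle made of four arcs. So $X_h$ is a surface. By Lemma~\ref{lemma:index} the chain $\iota_h$ and the oriented half-cylinders add up to a locally finite cycle. Its coefficients are $\pm1$, so it is an orientation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
If $\tph$ is a manifold, then for each maximal cell the coamoebas of the faces form a regular phase datum for $f_\gamma$. By Theorem~\ref{thm:local} the polynomial $f_\gamma$ is stable. By Lemma~\ref{lemma:stable} its degree can be read off any edge of $Q_\gamma$. Adjacent maximal cells share an edge, so the degree does not depend on $\gamma$.

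Conversely, if $f_\gamma$ is stable with core $h$, then $X_{f_\gamma}=X_h$ by Lemma~\ref{lemma:stable}. This is a manifold by \cite{KZ} in case (S), and by Lemma~\ref{lemma:surface} in case (H).

Finally, $\chi(\tph)=\sum_\gamma\chi(\hh_\gamma)\chi(\cc_{f_\gamma})$. For a non-maximal cell $\cc_{f_\gamma}$ has a circle factor and contributes zero. Summing the formula of Lemma~\ref{lemma:stable} over the maximal cells gives \eqref{eq:chi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (b) implies (a). If (a) holds, then Theorem~\ref{thm:manifold} applies, and comparing \eqref{eq:chi} with $\chi(H_f)$ gives $d=1$. This is (d).

Assume (d). For $n\ge3$ statement (b) is the theorem of \cite{KZ}. Let $n=2$. The orientations of Lemma~\ref{lemma:surface} agree over each bounded edge of the tropical curve, since $\nu$ changes sign in both factors. So $\tph$ is an oriented surface. It is connected, because the tropical curve and the fibers over its vertices are connected and every cylinder is attached to such a fiber. Its Euler characteristic is $-\Vol(Q)$.

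Distinct unbounded rays of the tropical curve converge to distinct points of $\partial Q$. Hence the compactification adds one boundary circle for each unbounded cylinder, and there are $\sum_E|E|$ of these, the sum being over the edges of $Q$. By non-degeneracy the compactification of $H_f$ adds one boundary circle for each root of each $f_E$, which is the same number. Now (b) follows from the classification of compact surfaces.

Under (d) the lopsided coamoebas of $f_\gamma$ and of its truncations agree with those of its core. So Lemma~\ref{lemma:stable} gives $\vir=\tph$, and (c) holds.

Finally, assume (c). For each maximal cell the lopsided coamoebas of the faces form a regular phase datum. By Theorem~\ref{thm:local} and Lemma~\ref{lemma:stable}, $f_\gamma$ is stable of some degree $d$, and the lopsided coamoeba of an edge $E$ of $Q_\gamma$ consists of $|E|/d$ cosets. But it contains the $|E|$ cosets on which the phases of the two ends of $E$ are opposite. Hence $d=1$.
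\end{proof}

\subsection{Degenerations of smooth hypersurfaces}
We finish by removing the non-degeneracy assumption. The natural object to compare with $\tph$ is then a nearby fiber of a family
$$f_t=\sum_{a\in A}c_a(t)z^a,\qquad c_a(t)=(c_a+o(1))\,t^{\eta(a)}\quad\text{as }t\to0^+.$$

\begin{theorem}\label{thm:family}
Let $f$ and $\eta$ be arbitrary, and suppose that $f_t$ has no critical point on $H_{f_t}$ for small $t$. If condition {\rm(d)} holds, then $H_{f_t}$ is homeomorphic to $\tph$ for all small $t$. Otherwise the two spaces are non-homeomorphic for all small $t$.
\end{theorem}

The Euler characteristic of $H_{f_t}$ is no longer determined by $Q$, so we bound it by counting critical points. For irreducible $g$, let $\delta(g)$ be the number of critical points of $z^\xi$ on the smooth locus of $H_g$ for generic $\xi\in M_\C$. This is the degree of the logarithmic Gauss map. For generic $\xi$ these points are non-degenerate and avoid any given proper subvariety of $H_g$. We extend $\delta$ to all polynomials by $\delta(g_1g_2)=\delta(g_1)+\delta(g_2)$. Huh's theorem \cite[Theorem~1]{Huh} gives
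\begin{equation}\label{eq:huh}
\delta(g)=(-1)^{n-1}\chi(H_g)\quad\text{if $g$ has no critical point on $H_g$.}
\end{equation}

Observe that every irreducible factor of a stable polynomial has an $n$-dimensional Newton polytope. In case (S) this polytope is a Minkowski summand of a simplex. In case (H) it is a rectangle, which cannot be a segment because opposite edges have roots of opposite signs.

\begin{lemma}\label{lemma:gauss}
If $f$ is stable of degree $d$, then $\delta(f)\ge\Vol(Q)/d^{n-1}$.
\end{lemma}
\begin{proof}
Both sides are multiplied by the degree under the covering $w$. So we have to show that $\delta(P)\ge2d$ in case (H) and $\delta(P)\ge d$ in case (S). Let $g$ be an irreducible factor of $P$.

In case (H) let $e$ be the degree of $g$ in $w_1$. If $w_2$ is real at a point of $H_g$, then so is $w_1$. Otherwise, as $w_2$ is an open map, we would have $\operatorname{Im}w_1\cdot\operatorname{Im}w_2>0$ at a nearby point of $H_g$. So the curve is real, and on its smooth projective model the preimage of $\R\mathbb P^1$ under $w_2$ is the real locus, which is a smooth curve. Hence the $e$ zeros and $e$ poles of $w_2$ are simple. At these $2e$ points $w_1$ is finite and non-zero, so the logarithmic Gauss map $d\log w_1/d\log w_2$ vanishes there. Thus $\delta(g)\ge2e$.

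In case (S) we regard $g$ as a form of degree $e$ in $w_0,\dots,w_n$. It is hyperbolic with respect to every positive vector. By Lemma~\ref{lemma:stable} it has no zero in the closed positive orthant other than the origin. So the coordinate vectors $\mathbf e_0,\dots,\mathbf e_n$ lie in its open hyperbolicity cone $\Gamma$. By G{\aa}rding's theory \cite{Ga,HL}, for real $y$ the roots $\lambda_1(y)\le\dots\le\lambda_e(y)$ of $g(y-\lambda\mathbf e_0)$ are real, and each of them increases when a vector of $\Gamma$ is added to $y$. Choose $c>0$ such that $\mathbf e_j-c\,\mathbf e_0$ and $\mathbf e_0-c\,\mathbf e_j$ lie in $\Gamma$ for all $j\ge1$. Then
\begin{equation}\label{eq:lipschitz}
cs\le\lambda_k(y+s\mathbf e_j)-\lambda_k(y)\le s/c\quad\text{for }s\ge0.
\end{equation}

Let $\xi_1,\dots,\xi_n>0$ have sum $1$. On the orthant $y_0=0$, $y_j\ge0$, $y\neq 0$, the function $y^\xi/\lambda_k(y)$ is homogeneous of degree zero and vanishes on the boundary. It attains its maximum at an interior point $y^{(k)}$, which we normalize by $\sum_j y_j^{(k)}=1$. By \eqref{eq:lipschitz} we have $c\le\lambda_k(y^{(k)})\le1/c$, and comparison with the points $y^{(k)}\pm s\mathbf e_j$ gives
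$$c^2\le\xi_j/y^{(k)}_j\le c^{-2}.$$
The discriminant of $g$ in $w_0$ is a non-zero form, and the complement of its amoeba contains arbitrarily large balls. So for a non-empty open set of $\xi$ no $y^{(k)}$ is a zero of the discriminant. The points $y^{(k)}-\lambda_k(y^{(k)})\mathbf e_0$ are then $e$ distinct smooth points of $H_g$, and they are critical for $\prod_j(w_j/w_0)^{\xi_j}$. Such $\xi$ are Zariski dense in $\mathbb P^{n-1}$, so $\delta(g)\ge e$.

In both cases the lemma follows by summing over the factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Assume (d). We claim that $f_t$ is non-degenerate for small $t$. If not, there are a face $F$ and a sequence $t\to0$ such that the truncation of $f_t$ to $F$ has a singular zero $z_t$. The vectors $(c_a(t)z_t^a)_{a\in A\cap F}$ are affine dependences. After rescaling and passing to a subsequence they converge to an affine dependence $(y_a)\ne0$.

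Put $x_t=\Log z_t/\log(1/t)$. If $y_a\ne0$, then $a(x_t)-\eta(a)$ is within $o(1)$ of the maximum over $A\cap F$. A finite system of weak linear inequalities with arbitrarily good approximate solutions has a solution. So $(y_a)$ is supported in some $A_\gamma$. This set must be a Harnack parallelogram, and $(y_a)$ is proportional to $(1,-1,1,-1)$. But $y_{a_1}y_{a_3}/(y_{a_2}y_{a_4})$ equals the negative number in \eqref{eq:harnack}. This proves the claim.

The claim applies in particular to $f'=\sum c_at_0^{\eta(a)}z^a$ with $t_0$ small, and $\mathcal{TH}_{\eta,f'}=\tph$. By Theorem~\ref{thm:main} this space is homeomorphic to $H_{f'}$, hence to $H_{f_t}$.

Conversely, suppose that $H_{f_t}$ is homeomorphic to $\tph$ along a sequence $t\to0$. By Theorem~\ref{thm:manifold} and \eqref{eq:huh} the truncations to the maximal cells are stable of one degree $d$, and $\delta(f_t)=\Vol(Q)/d^n$ along the sequence. We will show that for some $t$ in the sequence
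\begin{equation}\label{eq:semicontinuity}
\delta(f_t)\ge\sum_{\gamma\text{ maximal}}\delta(f_\gamma).
\end{equation}
By Lemma~\ref{lemma:gauss} the right side is at least $\Vol(Q)/d^{n-1}$, so this gives $d=1$, which is (d).

Let $\hh_\gamma=\{x_\gamma\}$. After multiplication by a power of $t$, the polynomials $f_{t,\gamma}(z)=f_t(t^{-x_\gamma}z)$ converge to $f_\gamma$. They are square-free, so their discriminants in $z_n$ are non-zero Laurent polynomials in $z_1,\dots,z_{n-1}$, with supports in a fixed finite set. After rescaling and passing to a subsequence, these discriminants converge to some $\rho_\gamma\ne0$ for each $\gamma$.

Choose $\xi$ generic for all $f_\gamma$ and for the countably many $f_t$. Let $g$ be an irreducible factor of $f_\gamma$ of multiplicity $m$, and let $p$ be one of the $\delta(g)$ critical points on $H_g$. Since $g$ involves $z_n$, we may assume that $\rho_\gamma$, $\partial g/\partial z_n$ and the other factors of $f_\gamma$ do not vanish at $p$. For small $t$ the zero set of $f_{t,\gamma}$ near $p$ then consists of $m$ disjoint holomorphic graphs over a fixed ball in the variables $z_1,\dots,z_{n-1}$, and these graphs converge to $H_g$. As $p$ is a non-degenerate critical point, each graph carries a critical point of $z^\xi$ close to $p$. The resulting points of $H_{f_t}$ are distinct for small $t$, because the points $x_\gamma$ are distinct. This proves \eqref{eq:semicontinuity}.
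\end{proof}

\end{document}
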